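\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}^N_*}
\newcommand{\h}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calHE}{\mathcal{HE}}

\begin{document}

\title{Classification of multigraded Dyson-Schwinger systems\\ and the minimal number of coupling constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
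\maketitle

\begin{abstract}
We show that an $\N^N$-graded system of combinatorial Dyson-Schwinger equations generates a Hopf subalgebra if, and only if, its series extend to a solution of one functional equation. We solve this equation for all irreducible systems, whatever the degrees of their operators: there are exactly two families. We also solve it for all systems whose solution has no vanishing component, with no assumption on the structure constants. For arbitrary systems, deciding the Hopf property is coNP-hard.

We then determine, for every theory of Feynman graphs, the graduations giving a Hopf subalgebra and their minimal rank. Foissy conjectured that this rank is the number of interactions when there are enough primitive graphs. We prove that the two numbers agree if, and only if, the theory is connected and each interaction conserves the charge of each field.
\end{abstract}

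{\bf Keywords.} Dyson-Schwinger systems; Hopf algebras of rooted trees; Feynman graphs; coupling constants.\\

{\bf AMS classification.} 16T05, 81T18, 05C05.

\tableofcontents

\section*{Introduction}

The Green functions of a Quantum Field Theory are governed by a system of combinatorial Dyson-Schwinger equations (briefly, SDSE), which can be written in a Connes-Kreimer Hopf algebra of decorated rooted trees \cite{BK,CK}. A choice of $N$ coupling constants gives an $\N^N$-graduation. The system is called Hopf if the homogeneous components of its solution generate a Hopf subalgebra. One wants to know which systems are Hopf, and how many coupling constants a given theory needs.

For $N=1$, Foissy answered the first question for single equations \cite{F1,F3}, and for systems with an operator of degree $1$ in each equation \cite{F2,F3}. For general $N$, he treated two special forms in \cite{F4}. In the first one, the structure constants of the dual pre-Lie algebra are assumed to be affine functions of the degree (deg1 pre-Lie algebras, \cite[theorems 24 and 27]{F4}). In the second one, every series is assumed to be $1$ plus a sum of unknowns \cite[proposition 46]{F4}.

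For the second question, one coupling constant for each interaction is known to be enough: see \cite{vS,P1} for graphs and \cite[theorem 42]{F4} for trees. Foissy proved that this number is minimal for QCD \cite[proposition 44]{F4}, and conjectured the same for all theories with enough primitive graphs. A statement of the same kind appears in \cite[remark 2.14]{P2}.\\

We first give a criterion valid for all multigraded systems (theorem \ref{criterion}): the Hopf property amounts to the relations
$$f_{j,\beta}\,\frac{\partial f_{i,\alpha}}{\partial x_j}\in \K f_{i,\alpha+\beta}.$$
It implies that the deg1 hypothesis holds automatically as soon as a nonlinear term lies on a cycle of dependences (proposition \ref{rigidity}). We deduce the list of all irreducible Hopf systems (theorem \ref{irreducible}). They are the fundamental systems of \cite{F4} and the linear systems attached to a quotient of $\Z^N$, restricted to an arbitrary set of operators. No operator of degree $1$ is required, so this goes beyond \cite{F3} even for $N=1$. We also describe the Hopf systems, irreducible or not, whose components are all nonzero (theorem \ref{full}). This class contains both special forms of \cite{F4}. For the remaining systems we have the criterion but no list, and proposition \ref{wild} gives two obstructions to such a list.

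We then answer the second question for every theory in the sense of \cite{F4}, with no hypothesis on primitive graphs (theorems \ref{qftcriterion} and \ref{minrank}). The answer involves a charge matrix $\chi$, which is read off the set $\calV$ of interactions. For a connected theory which contains the conjugate of each of its interactions, the minimal number of coupling constants is
$$|\calV|-Rank(\chi).$$
The conjectured value $|\calV|$ is correct for connected theories with $\chi=0$, and for no other theory (corollary \ref{conjecture}). It fails for the complex $\varphi^3$ theory, although this theory has primitive graphs with arbitrarily many vertices of each type.\\

The text has three sections. The criterion is proved in the first one, and the second one contains the classification. The third one deals with Feynman graphs and depends only on the first.\\

{\bf Notations.} \begin{enumerate}
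\item $\K$ is a field of characteristic zero, $[M]=\{1,\ldots,M\}$ and $\NN=\N^N\setminus\{0\}$. Canonical basis vectors are denoted by $\epsilon_i$, and $\partial_j=\partial/\partial x_j$.
\item For $a,b\in \K$, we put $F_{a,b}(y)=(1+by)^{a/b}$ if $b\neq 0$, and $F_{a,0}(y)=e^{ay}$.
\end{enumerate}

\section{A criterion for Hopf SDSE}

\subsection{Reminders}

Let $D=D_1\sqcup\ldots\sqcup D_M$ be a set with a map $deg:D\longrightarrow \NN$ whose fibers are finite. Let $\h^D$ be the polynomial algebra on rooted trees decorated by $D$. It is graded by the sum of the degrees of the decorations. The operator $B_d$ joins the trees of a forest to a new root decorated by $d$, and the coproduct is determined by:
$$\Delta\circ B_d(x)=B_d(x)\otimes 1+(Id\otimes B_d)\circ \Delta(x).$$
Given series $f_d\in \K[[x_1,\ldots,x_M]]$, the SDSE
$$(S):\ \forall i\in [M],\quad X_i=\sum_{d\in D_i}B_d(f_d(X_1,\ldots,X_M))$$
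has a unique solution $X$ in the completion of $\h^D$. Its components $X_i(\alpha)$, $\alpha\in \NN$, generate an algebra $\h_{(S)}$, and $(S)$ is \emph{Hopf} if this is a Hopf subalgebra.

We assume that all the $D_i$ are nonempty and that $f_d(0)=1$ for all $d$. By \cite[section 2]{F4}, this is no loss of generality for Hopf systems. A \emph{change of variables} is a substitution $x_j\mapsto a_jx_j$, with $a_j\neq 0$, in all the series.

The map $f\mapsto f(X)$ is injective. Indeed, choose $d_j\in D_j$ for each $j$. The algebra morphism sending $B_{d_j}(1)$ to $x_j$, and all other trees to $0$, sends $f(X)$ to $f$.

\subsection{Elementary differentials}

For a tree $T$, we write $r(T)=i$ if its root is decorated by an element of $D_i$, and we denote by $s_T$ its number of symmetries. We define series $\Phi_T$ by:
$$\Phi_{B_d(T_1\ldots T_n)}=\Phi_{T_1}\ldots\Phi_{T_n}\,\partial_{r(T_1)}\ldots\partial_{r(T_n)}f_d.$$
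Thus $\Phi_T$ has one factor for each vertex of $T$, and the Leibniz rule gives:
\begin{equation}\label{graft}
\Phi_{T'}\,\partial_{r(T')}\Phi_T=\sum_{v\text{ vertex of }T}\Phi_{T'\text{ grafted on }v}.
\end{equation}
These are the elementary differentials of numerical analysis, and the next lemma is a form of Butcher's composition formula \cite{Butcher,Brouder}.

\begin{lemma}\label{butcher}
For all $i\in [M]$:
$$X_i=\sum_{r(T)=i}\frac{\Phi_T(0)}{s_T}\,T,\qquad \Delta(X_i)=X_i\otimes 1+\sum_{r(T)=i}\frac{\Phi_T(X)}{s_T}\otimes T.$$
\end{lemma}

\begin{proof}
If $T=B_d(T_1^{m_1}\ldots T_n^{m_n})$ with distinct trees $T_l$, then $s_T=\prod m_l!\,s_{T_l}^{m_l}$. The first formula follows by induction from the Taylor expansion of $f_d$. This argument is valid with coefficients in any commutative $\K$-algebra.

Put $Z_i=\Delta(X_i)-X_i\otimes 1$. Then $Z_i=\sum_{d\in D_i}(Id\otimes B_d)(f_d(X\otimes 1+Z))$. This is the SDSE associated to the series $f_d(X+x)$, whose coefficients lie in the completion of the left tensor factor. The first formula, applied to this system, gives the second.
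\end{proof}

\subsection{Closed families}

For $\sigma=(i,\alpha)$ and $\beta\in \N^N$, we put $\sigma+\beta=(i,\alpha+\beta)$.

\begin{defi}
Let $\Sigma\subseteq [M]\times \NN$ be such that every set $\Sigma_i=\{\alpha\mid (i,\alpha)\in \Sigma\}$ is nonempty. Let $(f_\sigma)_{\sigma\in \Sigma}$ be series with constant term $1$, and put $f_\sigma=0$ for $\sigma\notin \Sigma$. This family is \emph{closed} if
$$f_{j,\beta}\,\partial_jf_\sigma\in \K f_{\sigma+\beta}\quad\text{for all }\sigma,\ (j,\beta)\in \Sigma.$$
A SDSE is \emph{extracted} from the family if $f_d=f_{i,deg(d)}$ for all $i\in [M]$ and $d\in D_i$.
\end{defi}

Changes of variables preserve closed families. For $\sigma\in \Sigma$, we put $\lambda_j(\sigma)=\partial_jf_\sigma(0)$ and $\lambda(\sigma)=(\lambda_j(\sigma))_{j}\in \K^M$. Evaluation at $0$ shows that a closed family satisfies:
\begin{equation}\label{closed}
f_{j,\beta}\,\partial_jf_\sigma=\lambda_j(\sigma)f_{\sigma+\beta}.
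\end{equation}
In particular, $f_\sigma$ depends on $x_j$ if, and only if, $\lambda_j(\sigma)\neq 0$. In this case, $\sigma+\beta\in \Sigma$ for all $\beta\in\Sigma_j$.

\begin{lemma}\label{higher}
In a closed family, if $\sigma,(j_1,\beta_1),\ldots,(j_n,\beta_n)\in \Sigma$, then:
$$f_{j_1,\beta_1}\ldots f_{j_n,\beta_n}\,\partial_{j_1}\ldots\partial_{j_n}f_\sigma\in \K f_{\sigma+\beta_1+\ldots+\beta_n}.$$
If moreover $\partial_{j_1}\ldots\partial_{j_n}f_\sigma\neq 0$, then $\sigma+\beta_1+\ldots+\beta_n\in \Sigma$ and
\begin{equation}\label{additive}
\lambda(\sigma+\beta_1+\ldots+\beta_n)=\lambda(j_1,\beta_1)+\ldots+\lambda(j_n,\beta_n)+c,
\end{equation}
where $c\in \K^M$ does not depend on $\beta_1,\ldots,\beta_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, as in the Guin-Oudom construction \cite{OG}. Apply the derivation $f_{j_n,\beta_n}\partial_{j_n}$ to the expression of rank $n-1$. The result lies in $\K f_{\sigma+\beta_1+\ldots+\beta_n}$. By the Leibniz rule and (\ref{closed}), it is the expression of rank $n$, plus multiples of expressions of rank $n-1$ in which one $\beta_l$ is replaced by $\beta_l+\beta_n$. These also lie in $\K f_{\sigma+\beta_1+\ldots+\beta_n}$, which proves the first assertion.

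If the derivative is nonzero, the product is a nonzero multiple of a series with constant term $1$. Taking logarithmic derivatives at $0$ gives (\ref{additive}).
\end{proof}

\begin{theo}\label{criterion}
For any SDSE $(S)$, the following conditions are equivalent:
\begin{enumerate}
\item $(S)$ is Hopf.
\item There are series $f_{i,\alpha}$ such that $\Phi_T=\Phi_T(0)f_{r(T),deg(T)}$ for all trees $T$.
\item $(S)$ is extracted from a closed family.
\end{enumerate}
If they hold, the series of point 2 indexed by $\Sigma=\{(i,\alpha)\mid X_i(\alpha)\neq 0\}$ form a closed family, which we call the family of $(S)$.
\end{theo}

\begin{proof}
$1\Longrightarrow 2$. We fix $(i,\alpha)$. For a forest $F$, let $g_F$ be the linear form giving the coefficient of $F$. By lemma \ref{butcher}, $\h_{(S)}$ contains:
$$(g_F\otimes Id)\circ\Delta\big(X_i(\alpha+deg(F))\big)=\sum_{r(T)=i,\ deg(T)=\alpha}\frac{g_F(\Phi_T(X))}{s_T}\,T.$$
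The generators of $\h_{(S)}$ are linear combinations of trees. So an element of $\h_{(S)}$ which is a linear combination of trees is a linear combination of generators. The element above is therefore a multiple of $X_i(\alpha)$. This means that $g_F(\Phi_T(X))=c_F\Phi_T(0)$ for all the trees in the sum, with $c_F$ independent of $T$.

If $X_i(\alpha)=0$, all these $\Phi_T(X)$ vanish. Otherwise, choose such a tree $T_0$ with $\Phi_{T_0}(0)\neq 0$ and put $f_{i,\alpha}=\Phi_{T_0}/\Phi_{T_0}(0)$; then $\Phi_T(X)=\Phi_T(0)f_{i,\alpha}(X)$. In both cases we conclude by the injectivity of $f\mapsto f(X)$.

$2\Longrightarrow 1$. Lemma \ref{butcher} gives $\Delta(X_i)=X_i\otimes 1+\sum_\alpha f_{i,\alpha}(X)\otimes X_i(\alpha)$. So $\h_{(S)}$ is a connected graded subbialgebra, hence a Hopf subalgebra.

$2\Longrightarrow 3$. For $\sigma$ in the set $\Sigma$ of the statement, $f_\sigma=\Phi_T/\Phi_T(0)$ for some tree $T$. The family is closed by (\ref{graft}). The trees with one vertex show that $(S)$ is extracted from it.

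$3\Longrightarrow 2$. By lemma \ref{higher} and induction on $T$, we have $\Phi_T\in \K f_{r(T),deg(T)}$. Evaluation at $0$ gives the coefficient.
\end{proof}

{\bf Remark.} The coefficient of $X_j(\beta)\otimes X_i(\alpha)$ in $\Delta(X_i)$ is $\lambda_j(i,\alpha)$. These scalars are thus the structure constants of the dual pre-Lie algebra. The deg1 hypothesis of \cite{F4} says that $\Sigma=[M]\times\NN$ and that all the maps $\lambda(i,\cdot)$ are affine.

\section{Classification of Hopf SDSE}

\subsection{Fundamental and Cayley families}

\begin{defi}\label{families}
Both families below are indexed by $[M]\times \NN$.
\begin{enumerate}
\item Let $[M]=I_0\sqcup I_1\sqcup\ldots\sqcup I_k$, where only $I_0$ may be empty. Let $A\in M_{k,N}(\K)$ and $b\in \K^k$. Put $p^{(i)}=b_q\epsilon_q\in \K^k$ if $i\in I_q$ with $q\geq 1$, and choose any $p^{(i)}\in \K^k$ if $i\in I_0$. For $u\in \K^k$, put:
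$$y_q=\sum_{j\in I_q}x_j,\qquad P_u=\prod_{q=1}^kF_{u_q,b_q}(y_q).$$
The associated \emph{fundamental family} is $f_{i,\alpha}=P_{A\alpha+p^{(i)}}$.
\item Let $\pi:\Z^N\longrightarrow \Gamma$ be a quotient group, and let $g_1,\ldots,g_M\in \Gamma$. The associated \emph{Cayley family} is:
$$f_{i,\alpha}=1+\sum_{j\,:\ g_j=g_i+\pi(\alpha)}x_j.$$
\end{enumerate}
\end{defi}

Fundamental families are those of \cite[theorem 27]{F4}. They are closed, because:
\begin{equation}\label{rules}
P_uP_v=P_{u+v},\qquad \partial_jP_u=\begin{cases}u_qP_{u-p^{(j)}}&\text{if }j\in I_q,\ q\geq 1,\\ 0&\text{if }j\in I_0.\end{cases}
\end{equation}
Cayley families extend the cyclic systems of \cite{F2,F3}, and are related to the commuting maps of \cite[section 6]{F4}. They are closed, because $g_j=g_i+\pi(\alpha)$ implies $f_{j,\beta}=f_{i,\alpha+\beta}$.

We need a version of the deg1 classification \cite[theorem 24]{F4} for arbitrary sets $\Sigma$.

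\begin{prop}\label{affine}
Let $(f_\sigma)_{\sigma\in \Sigma}$ be a closed family. Assume that there are $\theta\in M_{M,N}(\K)$ and $c^{(1)},\ldots,c^{(M)}\in \K^M$ such that $\lambda(i,\alpha)=\theta\alpha+c^{(i)}$ on $\Sigma$. Then, up to a change of variables, the family is the restriction to $\Sigma$ of a fundamental family, in which $I_0$ is the set of $j$ such that no $f_\sigma$ depends on $x_j$.
\end{prop}

\begin{proof}
We regard each $\lambda_j$ as a function on $\Sigma$, so that $I_0=\{j\mid \lambda_j=0\}$. We divide the other indices into classes $I_1,\ldots,I_k$, two indices being equivalent when their functions are proportional. A change of variables multiplies $\lambda_j$ by $a_j$ and preserves the hypothesis. So we can assume that $\lambda_j=\lambda_l$ when $j$ and $l$ are in the same class.

If $\lambda_j(\sigma)\neq 0$ and $\beta\in \Sigma_j$, the hypothesis gives:
\begin{equation}\label{cj}
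c^{(j)}=\lambda(\sigma)+\lambda(j,\beta)-\lambda(\sigma+\beta).
\end{equation}
Applying $\partial_l$ to (\ref{closed}) and evaluating at $0$, we obtain:
$$\partial_l\partial_jf_\sigma(0)=\lambda_j(\sigma)\big(\lambda_l(\sigma)-c^{(j)}_l\big).$$
This also holds if $\lambda_j(\sigma)=0$. By symmetry in $j$ and $l$, we get $c^{(j)}_l\lambda_j=c^{(l)}_j\lambda_l$.

Let $j,l\notin I_0$. If they are in different classes, it follows that $c^{(j)}_l=0$. If they are both in $I_q$, it follows that $c^{(j)}_l=c^{(l)}_j$, and (\ref{cj}) gives $c^{(j)}_l=c^{(j)}_j$. So $c^{(j)}_l$ takes a single value $b_q$ on $I_q\times I_q$.

Choose $l_q\in I_q$ for each $q\geq 1$. Let $A$ be formed by the rows $l_1,\ldots,l_k$ of $\theta$, and let $p^{(i)}$ be formed by the corresponding coordinates of $c^{(i)}$. These data define a fundamental family, which has the same vectors $\lambda(\sigma)$, $\sigma\in \Sigma$, as the given one. Both families satisfy $\partial_jf_\sigma=\lambda_j(\sigma)f_{\sigma+\beta}/f_{j,\beta}$. Hence, if they agree on $\Sigma$ up to order $n$ in the variables, they agree up to order $n+1$. They agree at order $0$, so they are equal on $\Sigma$.
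\end{proof}

\subsection{Irreducible systems}

The \emph{dependence graph} of $(S)$ has an arrow from $i$ to $j$ if $\partial_jf_d\neq 0$ for some $d\in D_i$. We write $i\rightsquigarrow j$ if there is an oriented path, possibly empty, from $i$ to $j$. The system is \emph{irreducible} if this graph has at least one arrow and $i\rightsquigarrow j$ for all $i,j$.

Let $(S)$ be Hopf, with family $(f_\sigma)_{\sigma\in \Sigma}$. Let $Sh(i,j)$ be the set of pairs $(\delta,w)\in \Z^N\times \K^M$ such that:
$$\forall \beta\in \Sigma_j,\qquad \delta+\beta\in \Sigma_i\quad\text{and}\quad \lambda(i,\delta+\beta)=\lambda(j,\beta)+w.$$
In such a pair, $\delta$ determines $w$. Clearly $(0,0)\in Sh(i,i)$ and $Sh(i,j)+Sh(j,l)\subseteq Sh(i,l)$. By (\ref{additive}) with $n=1$, the set $Sh(i,j)$ is nonempty whenever $i\rightsquigarrow j$.

\begin{prop}\label{rigidity}
Let $(S)$ be a Hopf SDSE. Assume that $\partial_j\partial_lf_d\neq 0$ for some $d\in D_i$, and that $l\rightsquigarrow i$. Then, up to a change of variables, the subsystem formed by the equations of index $m$ with $j\rightsquigarrow m$ is extracted from a fundamental family.
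\end{prop}

\begin{proof}
The set $Sh(i,i)$ is the graph of an additive map from a submonoid of $\Z^N$ to $\K^M$. This map extends to the subgroup generated by the monoid, and then to $\Q^N$, since $\K$ has characteristic zero. So there is a matrix $\theta$ such that $w=\theta\delta$ on $Sh(i,i)$.

Put $\alpha=deg(d)$ and fix $(\delta,w)\in Sh(l,i)$. By (\ref{additive}) with $n=2$, there is $c$ such that $(\alpha+\beta,\lambda(j,\beta)+c)\in Sh(i,l)$ for all $\beta\in \Sigma_j$. Adding $(\delta,w)$, we obtain:
$$\lambda(j,\beta)+c+w=\theta(\alpha+\beta+\delta).$$
So $\lambda(j,\beta)-\theta\beta$ is constant on $\Sigma_j$. If $j\rightsquigarrow m$, any element of $Sh(j,m)$ shows that $\lambda(m,\beta)-\theta\beta$ is constant on $\Sigma_m$. The series $f_{m,\beta}$ with $j\rightsquigarrow m$ form the family of the subsystem, and proposition \ref{affine} applies to it.
\end{proof}

\begin{theo}\label{irreducible}
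An irreducible SDSE is Hopf if, and only if, up to a change of variables, it is extracted from a fundamental family with $I_0=\emptyset$ or from a Cayley family.
\end{theo}

\begin{proof}
These systems are Hopf by theorem \ref{criterion}. Conversely, let $(S)$ be irreducible and Hopf. Note that every variable occurs in some $f_d$.\\

{\it First case.} Some $f_d$ has a nonzero second derivative. Proposition \ref{rigidity} then applies to the whole system, and $I_0=\emptyset$.\\

{\it Second case.} All the $f_d$ have degree $\leq 1$. If $\Phi_T\neq 0$, then $T$ is a ladder and $\Phi_T$ is a multiple of the series of its leaf. So all the $f_\sigma$ have degree $\leq 1$. If $\lambda_j(i,\alpha)\neq 0$, equation (\ref{closed}) becomes $f_{i,\alpha+\beta}=f_{j,\beta}$. Hence $\alpha$ belongs to the set
$$Z(i,j)=\{\delta\mid (\delta,0)\in Sh(i,j)\}.$$
As $Z(i,j)+Z(j,l)\subseteq Z(i,l)$, all these sets are nonempty.

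Let $L$ be the subgroup $Z(1,1)-Z(1,1)$, and let $\pi:\Z^N\longrightarrow \Z^N/L$ be the projection. Adding an element of $Z(j,1)$, we see that all the elements of $Z(1,j)$ have the same image under $\pi$. We call it $g_j$. Then:
$$\lambda_j(i,\alpha)\neq 0\Longrightarrow g_j=g_i+\pi(\alpha).$$

Let $(i,\alpha),(l,\gamma)\in \Sigma$ satisfy $g_i+\pi(\alpha)=g_l+\pi(\gamma)$. Choose $\delta_i\in Z(1,i)$ and $\delta_l\in Z(1,l)$. There are $\delta,\delta'\in Z(1,1)$ with $\delta+\delta_i+\alpha=\delta'+\delta_l+\gamma$, so:
$$\lambda(i,\alpha)=\lambda(1,\delta+\delta_i+\alpha)=\lambda(l,\gamma).$$
Each function $\lambda_j$ takes some value $a_j\neq 0$. We conclude that $\lambda_j(i,\alpha)$ is $a_j$ if $g_i+\pi(\alpha)=g_j$, and is $0$ otherwise. A change of variables makes all the $a_j$ equal to $1$.
\end{proof}

{\bf Example.} Take $N=1$, $\Gamma=\Z/5\Z$, $g_1=0$ and $g_2=2$. Writing $B_{i,n}$ for an operator of degree $n$, we obtain a Hopf system with no operator of degree $1$:
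$$X_1=B_{1,2}(1+X_2)+B_{1,4}(1),\qquad X_2=B_{2,3}(1+X_1).$$

\subsection{Full systems}

We say that $(S)$ is \emph{full} if $X_i(\alpha)\neq 0$ for all $i\in [M]$ and $\alpha\in \NN$. This holds if each equation has an operator in each degree, as in the two classifications of \cite{F4}. For a Hopf system, it also holds if each equation has operators of degrees $\epsilon_1,\ldots,\epsilon_N$ with nonconstant series, by (\ref{closed}) and induction on $\alpha$. By theorem \ref{criterion}, a full system is Hopf if, and only if, it is extracted from one of the following families.

\begin{theo}\label{full}
A family indexed by $[M]\times \NN$ is closed if, and only if, up to a change of variables, there are disjoint subsets $E_1,\ldots,E_s$ of $[M]$, with $s\geq 0$, such that:
\begin{enumerate}
\item For each $m\in [s]$, the series $f_{i,\alpha}$ with $i\in E_m$ form a fundamental family in the variables $x_j$, $j\in E_m$.
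\item Each $\sigma=(i,\alpha)$ with $i\notin E_1\cup\ldots\cup E_s$ is of one of the two following kinds, where the scalars $a_j,\mu,\mu_q$ depend on $\sigma$.
\begin{enumerate}
\item $f_\sigma=1+\sum_ja_jx_j$, and $f_{\sigma+\beta}=f_{j,\beta}$ for all $\beta\in \NN$ and all $j$ with $a_j\neq 0$.
\item There are $m\in [s]$ and a vector $u$ such that, with the notations of definition \ref{families} for $E_m$, we have $f_{\sigma+\beta}=P_{A\beta+u}$ for all $\beta\in \NN$, and:
$$f_\sigma=1+\sum_{j\in E_m,\ p^{(j)}=u}a_jx_j+\begin{cases}\mu(P_u-1)&\text{if }u\neq 0,\\[1mm] \sum_{q=1}^k\mu_q\ln(1+b_qy_q)&\text{if }u=0.\end{cases}$$
\end{enumerate}
\end{enumerate}
\end{theo}

For $N=1$, series of the shape (b) already occur in \cite{F2}. Rule (a) is a weighted form of the condition on coloured graphs in \cite[section 6]{F4}.\\

\begin{proof}
$\Longleftarrow$. The closure relation for $\sigma$ is clear in cases 1 and 2(a). In case 2(b), formula (\ref{rules}) and $P_0=1$ give $\partial_jf_\sigma\in \K P_{u-p^{(j)}}$ for $j\in E_m$, and the other derivatives vanish. Multiplying by $f_{j,\beta}=P_{A\beta+p^{(j)}}$, we obtain a multiple of $f_{\sigma+\beta}$.\\

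$\Longrightarrow$. {\it First step.} Let $E$ be the set of indices $j$ such that $\lambda(j,\cdot)$ is affine on $\NN$. We divide $E$ into classes $E_1,\ldots,E_s$ according to the linear part of this map, which we denote by $\theta_m$ on $E_m$.

Suppose that $\partial_j\partial_lf_\sigma\neq 0$. By (\ref{additive}), $\lambda(j,\beta)+\lambda(l,\gamma)$ depends only on $\beta+\gamma$. So, for $n\in[N]$:
$$\lambda(j,\beta+\epsilon_n)-\lambda(j,\beta)=\lambda(l,\gamma+\epsilon_n)-\lambda(l,\gamma).$$
The left side is therefore independent of $\beta$. Any two elements of $\NN$ have a common upper bound, so $j\in E$. Consequently, if $f_\sigma$ depends on no variable indexed by $E$, it has degree $\leq 1$, and (\ref{closed}) shows that $\sigma$ is of kind (a).\\

{\it Second step.} We fix $m$. If $f_\sigma$ depends on $x_j$, then $\lambda(\sigma+\beta)-\lambda(j,\beta)$ is independent of $\beta$, by (\ref{additive}). This has two consequences. First, the series $f_{i,\alpha}$ with $i\in E_m$ involve only variables of $E_m$. Secondly, let $\sigma$ be any pair such that $f_\sigma$ depends on a variable of $E_m$. Then $\beta\mapsto\lambda(\sigma+\beta)$ is affine with linear part $\theta_m$, so $f_\sigma$ involves only variables of $E_m$. By (\ref{closed}), the same is true of all the $f_{\sigma+\beta}$.

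Let $\Sigma'$ be the union of $E_m\times \NN$ and of the sets $\sigma+\NN$, for all these pairs $\sigma$. It is stable under addition of $\NN$, so it indexes a closed family on the set of indices $i$ with $\Sigma'_i\neq\emptyset$. Any two translates of $\NN$ meet, so $\lambda(i,\gamma)-\theta_m\gamma$ is constant on each $\Sigma'_i$. We apply proposition \ref{affine} to this family; the indices outside $E_m$ lie in $I_0$. After a change of the variables of $E_m$, we obtain point 1. We also obtain, for each $\sigma$ as above, a vector $u$ such that $f_{\sigma+\beta}=P_{A\beta+u}$ for all $\beta$.\\

{\it Third step.} It remains to compute $f_\sigma$ for such a pair. Put $a_j=\lambda_j(\sigma)$. By (\ref{closed}):
$$\partial_jf_\sigma=a_jP_{u-p^{(j)}}\quad\text{for all }j\in E_m.$$
The symmetry of the second derivatives at $0$ gives, for $q,q'\geq 1$:
\begin{align}
a_j(u-p^{(j)})&=0&&\text{if }j\in I_0,\label{R0}\\
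(a_j-a_l)(u_q-b_q)&=0&&\text{if }j,l\in I_q,\label{R1}\\
a_ju_{q'}&=a_lu_q&&\text{if }j\in I_q,\ l\in I_{q'},\ q\neq q'.\label{R2}
\end{align}
It is enough to check that the partial derivatives of $f_\sigma$ are those of a series of the shape (b). For $j\in I_0$, this follows from (\ref{R0}). For the other indices, there are three cases.
\begin{itemize}
\item Let $u=0$. If $b_q=0$, then $p^{(j)}=u$ on $I_q$, which gives linear terms. If $b_q\neq 0$, then by (\ref{R1}) $a_j$ has a constant value $\mu_qb_q$ on $I_q$, which gives $\mu_q\ln(1+b_qy_q)$.
\item Let $u=b_q\epsilon_q\neq 0$ for some $q$. Then $p^{(j)}=u$ on $I_q$, and (\ref{R2}) gives $a_l=0$ on the other sets $I_{q'}$. We take $\mu=0$.
\item In the remaining case, choose $q$ with $u_q\neq 0$. Either $u_q\neq b_q$, or $u_{q'}\neq 0$ for some $q'\neq q$. By (\ref{R1}) or (\ref{R2}), $a_j$ has a constant value $\mu u_q$ on $I_q$. By (\ref{R2}), $a_l=\mu u_{q'}$ on each other set $I_{q'}$. Thus $\partial_jf_\sigma=\mu\,\partial_jP_u$ for all $j\notin I_0$.
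\end{itemize}
So $\sigma$ is of kind (b).
\end{proof}

{\bf Example.} For $M=N=2$, the following closed family uses both kinds, and belongs to neither of the classes studied in \cite{F4}:
$$f_{1,(n,m)}=(1+x_1)^{m+1},\qquad f_{2,(n,m)}=\begin{cases}1+x_2&\text{if }m=0,\\ (1+x_1)^m&\text{if }m\geq 1.\end{cases}$$

\subsection{Systems which are neither irreducible nor full}

\begin{prop}\label{wild}
Let $N=1$.
\begin{enumerate}
\item The system $X_1=B_{1,1}(1)$, $X_2=B_{2,1}(f(X_1))$ is Hopf for every series $f$ with $f(0)=1$ and no zero coefficient.
\item Deciding whether a finite SDSE is Hopf is coNP-hard, the degrees being written in binary. This remains true if every series is $1$ or $1+x_j$ and every vertex of the dependence graph carries a loop.
\end{enumerate}
\end{prop}

\begin{proof}
1. For each $(i,n)$, at most one tree $T$ with $r(T)=i$ and $deg(T)=n$ has $\Phi_T\neq 0$. This $\Phi_T$ is $1$ or $f^{(n-1)}$, so $\Phi_T(0)\neq 0$, and theorem \ref{criterion} applies.\\

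2. Given positive integers $a_1,\ldots,a_m,t$, it is NP-complete to decide whether $t$ is the sum of a subfamily of the $a_j$ \cite{Karp}. Put $w=1+t+\sum a_j$ and $n=(m+1)w$. Let $*$ be a decoration of degree $mw+t$, and consider the system:
\begin{align*}
X_j&=B_{j,n}(1+X_j)+B_{j,w}(1+X_{j+1})+B_{j,w+a_j}(1+X_{j+1})+\delta_{j,1}B_*(1)\quad(j\leq m),\\
X_{m+1}&=B_{m+1,n}(1+X_{m+1}).
\end{align*}
If $\Phi_T\neq 0$, then $T$ is a ladder and $\Phi_T$ is the series of its leaf.

If the leaf is $*$, then $r(T)=1$, $\Phi_T=1$ and $deg(T)\equiv mw+t$ modulo $n$. Otherwise, let $l\leq m$ be the number of vertices whose decoration does not have degree $n$. Then $\Phi_T=1+x_{r(T)+l}$ and $deg(T)\equiv lw+s$ modulo $n$, where $s<w$ is the sum of a subfamily of the $a_j$. In particular, $deg(T)$ determines $l$ and $s$.

So condition 2 of theorem \ref{criterion} holds if $t$ is not such a sum. If $t$ is such a sum, it fails for $r(T)=1$ in degree $mw+t$.
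\end{proof}

By the first point, general Hopf systems with given operators cannot be described by finitely many parameters. By the second point, unless $\mathrm{NP}=\mathrm{coNP}$, they cannot be described by data of polynomial size which can be checked in polynomial time.

\section{SDSE of a theory of Feynman graphs}

\subsection{Feynman graphs and graduations}

We work in the framework of \cite[section 5]{F4}. A theory $\calT$ consists of a finite set $\calHE$ of half-edge types, an involution $\iota$ of $\calHE$, and a finite nonempty set $\calV$ of vertex types. Each $t\in\calV$ is a multiset of half-edge types, of cardinality $|t|\geq 3$. The edge types are the multisets $[h]=\{h,\iota(h)\}$. They form a set $\calE$, and we put $\calR=\calV\sqcup \calE$.

A graph is a finite set of vertices with types in $\calV$, in which some half-edges are matched into edges, a half-edge of type $h$ being matched with one of type $\iota(h)$. The unmatched half-edges are the \emph{legs}. A graph $G$ is \emph{1PI} if it is connected, has at least one edge and no bridge, and if the types of its legs form an element $r(G)$ of $\calR$. A subgraph consists of some vertices, with all their half-edges, and of some of the edges between them. A 1PI graph is \emph{primitive} if it has no proper 1PI subgraph. As in \cite{F4}, it is part of the definition of a theory that every $r\in \calR$ is equal to $r(G)$ for some 1PI graph $G$.

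Let $v_t(G)$ and $n_e(G)$ be the numbers of vertices of type $t$ and of edges of type $e$ of $G$, and let $V_G=(v_t(G))_{t\in \calV}$. For a 1PI graph, we put:
$$\nu(G)=\begin{cases}V_G-\epsilon_{r(G)}&\text{if }r(G)\in \calV,\\ V_G&\text{if }r(G)\in \calE,\end{cases}\qquad\quad \Lambda_r=\{\nu(G)\mid G\text{ is 1PI},\ r(G)=r\}.$$
The loop number of $G$ is $\ell(G)=\sum_t(|t|/2-1)\nu_t(G)\geq 1$.

The graduations considered in \cite[proposition 38]{F4} are given by $deg(G)=C\nu(G)$, with $C\in M_{N,|\calV|}(\Q)$. We call $C$ \emph{admissible} if this is a connected $\N^N$-graduation: every 1PI graph has its degree in $\NN$, and each degree is taken by finitely many of them.

We introduce variables $x_r$ for $r\in \calR$. We put $z_t=1+x_t$ for $t\in \calV$, $z_e=1-x_e$ for $e\in \calE$, and:
$$m_G=\prod_{t\in \calV}z_t^{v_t(G)}\prod_{e\in \calE}z_e^{-n_e(G)},\qquad Q_t=z_t\prod_{h\in t}z_{[h]}^{-1/2},\qquad Q^\nu=\prod_{t\in\calV}Q_t^{\nu_t}.$$
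Counting half-edges gives the usual identity $m_G=z_{r(G)}Q^{\nu(G)}$. Setting all the $x_e$ to $0$, we see that $Q^\nu$ determines $\nu$. The SDSE of the theory, on trees decorated by primitive graphs, is:
$$(S'_\calT):\ \forall r\in \calR,\quad X_r=\sum_{G\text{ primitive},\ r(G)=r}B_G(m_G(X)).$$

We also consider the Green functions $\calX_r=\sum G/Sym(G)$ in the Hopf algebra of Feynman graphs. Here the sum runs over the 1PI graphs with $r(G)=r$ whose legs are labelled by the half-edges of $r$, and $Sym(G)$ counts the automorphisms fixing the legs. Their coproduct is given by the following formula of van Suijlekom (\cite[section 3]{vS}; see also \cite[corollary 10.10]{Kock}):
\begin{equation}\label{green}
\Delta(\calX_r)=\calX_r\otimes 1+\sum_{r(G)=r}m_G(\calX)\otimes \frac{G}{Sym(G)}.
\end{equation}
We use it only for condition 2 of theorem \ref{qftcriterion}.

\subsection{Graduations giving a Hopf subalgebra}

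For a tree $T$ decorated by primitive graphs, let $\nu(T)$ be the sum of the vectors $\nu$ of its decorations.

\begin{lemma}\label{treesgraphs}
For the system $(S'_\calT)$, every $\Phi_T$ is a scalar multiple of $z_{r(T)}Q^{\nu(T)}$, and:
$$\Lambda_r=\{\nu(T)\mid r(T)=r,\ \Phi_T\neq 0\}.$$
\end{lemma}

\begin{proof}
Up to a scalar, $\partial_r$ divides a monomial in the $z$'s by $z_r$. This gives the first assertion by induction on $T$.

Let $T=B_G(T_1\ldots T_n)$, with $\Phi_T\neq 0$. Then $\partial_{r(T_1)}\ldots\partial_{r(T_n)}m_G\neq 0$. So each $t\in \calV$ occurs at most $v_t(G)$ times among the $r(T_l)$, and $e\in \calE$ occurs only if $n_e(G)>0$. By induction, there are 1PI graphs $G_l$ with $r(G_l)=r(T_l)$ and $\nu(G_l)=\nu(T_l)$. We insert them into $G$, at distinct vertices or along edges. The result is a 1PI graph, which shows that $\nu(T)\in \Lambda_{r(T)}$.

Conversely, let $G$ be 1PI. We find a tree by induction on $\ell(G)$. If $G$ is primitive, we take $B_G(1)$. Otherwise, a minimal proper 1PI subgraph $\gamma$ is primitive. We contract it to a vertex or to an edge of type $r(\gamma)$. In the second case, both legs of $\gamma$ belong to edges of $G$ leaving $\gamma$, because $G$ is connected, has no bridge and has legs. So $G/\gamma$ is 1PI, $\nu(G/\gamma)=\nu(G)-\nu(\gamma)$, and $\partial_{r(\gamma)}m_{G/\gamma}\neq 0$.

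By induction, there is a tree $T$ with $r(T)=r(G)$, $\nu(T)=\nu(G/\gamma)$ and $\Phi_T\neq 0$. Then $\Phi_T$ is a nonzero multiple of $m_{G/\gamma}$. By (\ref{graft}), some grafting $T'$ of $B_\gamma(1)$ on $T$ has $\Phi_{T'}\neq 0$, and $\nu(T')=\nu(G)$.
\end{proof}

\begin{theo}\label{qftcriterion}
For an admissible matrix $C$, the following conditions are equivalent:
\begin{enumerate}
\item $(S'_\calT)$ is Hopf.
\item The homogeneous components of the Green functions generate a Hopf subalgebra.
\item $C$ is injective on $\Lambda_r$ for every $r\in \calR$.
\end{enumerate}
We then say that $C$ is a Hopf matrix.
\end{theo}

\begin{proof}
By theorem \ref{criterion} and lemma \ref{treesgraphs}, condition 1 holds if, and only if, for $\nu\in \Lambda_r$, the series $z_rQ^\nu$ depends only on $r$ and $C\nu$. As $Q^\nu$ determines $\nu$, this is condition 3.

The $\calX_r$ are nonzero linear combinations of disjoint sets of free generators. So the proof of $1\Longleftrightarrow 2$ in theorem \ref{criterion} applies to them, with (\ref{green}) in place of lemma \ref{butcher}. As $m_G(0)=1$, it shows that condition 2 holds if, and only if, $m_G$ depends only on $r(G)$ and $deg(G)$. This is again condition 3.
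\end{proof}

\subsection{Charges and sectors}

\begin{defi}
\begin{enumerate}
\item The \emph{charge matrix} is $\chi=(a_{h,t}-a_{\iota(h),t})_{h\in \calHE,\,t\in \calV}$, where $a_{h,t}$ is the multiplicity of $h$ in $t$.
\item A type $t\in \calV$ is \emph{recurrent} if there is $w\in \N^\calV\cap Ker(\chi)$ with $w_t>0$. Otherwise it is \emph{transient}.
\item Two recurrent types are adjacent if they contain half-edges belonging to the same edge type. The connected components for this relation are the \emph{sectors}. For a sector $U$, we put $W_U=Ker(\chi)\cap \Q^U$.
\end{enumerate}
\end{defi}

The two halves of an edge have opposite charges, so $\chi\nu(G)=0$ for every 1PI graph $G$. In particular, if $r(G)\in \calE$, all the vertices of $G$ are recurrent. Hence every edge type is carried by a recurrent type, and so belongs to exactly one sector. We may thus speak of the sector of an edge or of a half-edge.

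Different sectors involve different edge types. So the vectors of $Ker(\chi)$ supported on recurrent types form the space $\bigoplus_UW_U$. Summing the vectors given by point 2 and projecting, we see that $W_U$ contains an integer vector which is positive on all of $U$.

For a 1PI graph $G$, let $Sec(G)$ be the set of sectors of its edges. Every vertex of $G$ meets an edge, so the type of each recurrent vertex of $G$ lies in one of these sectors. We put:
$$W(G)=\bigoplus_{U\in Sec(G)}W_U.$$

\begin{lemma}\label{growth}
Let $G$ be 1PI. Let $w\in W(G)$ be an integer vector which is positive on all the sectors of $Sec(G)$. Then $\nu(G)+4w\in \Lambda_{r(G)}$.
\end{lemma}

\begin{proof}
{\it First step.} Take $2w_t$ vertices of each type $t$. There are as many half-edges of type $h$ as of type $\iota(h)$, and this number is even. So all the half-edges can be matched, which gives a graph with no legs.\\

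{\it Second step.} We remove the bridges by doubling each connected component. Choose a spanning tree $\Theta$ of the component, and take two copies $\Theta'$ and $\Theta''$ of it. For each edge $uv$ outside $\Theta$, add the edges $u'v''$ and $u''v'$. These two edges lie on a common cycle.

An edge of $\Theta'$ cuts $\Theta'$ into two subtrees. All the valences are at least $3$, so each subtree is joined to $\Theta''$, and this edge also lies on a cycle. The same holds for the edges of $\Theta''$. We now have connected graphs without bridges or legs, with $4w_t$ vertices of type $t$ in all.\\

{\it Third step.} Suppose that two disjoint connected bridgeless graphs have edges $\{h_1,h_2\}$ and $\{h_1',h_2'\}$, where $h_1$ and $h_1'$ have the same type. Replace these edges by $\{h_1,h_2'\}$ and $\{h_1',h_2\}$. The new graph is connected and bridgeless, since a cycle through a deleted edge can be routed through the other graph. It has the same vertices, legs and edge types as the two graphs together.

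Every type of every sector of $Sec(G)$ occurs in the graphs of the second step. By the definition of sectors, these graphs can be ordered so that each one shares an edge type with $G$ or with an earlier one. We attach them to $G$ in this order.
\end{proof}

We denote by $\tau(G)$ the restriction of $V_G$ to the transient types.

\begin{lemma}\label{slices}
The pair $(r(G),\tau(G))$ takes finitely many values on 1PI graphs. Each value $(r,\tau)$ is taken by a graph $G_{r,\tau}$ such that $\nu(G)-\nu(G')\in W(G_{r,\tau})$ for all 1PI graphs $G,G'$ with this value.
\end{lemma}

\begin{proof}
Suppose that infinitely many values of $\tau$ occur for the same $r$. Any infinite subset of $\N^\calV$ contains two comparable elements (Dickson's lemma). So there are $G,G'$ with $r(G)=r(G')$, $\tau(G)\neq\tau(G')$ and $V_{G'}-V_G\in \N^\calV$. This vector lies in $Ker(\chi)$ and is positive on a transient type, which is a contradiction.

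We fix $(r,\tau)$. Among the graphs with this value, we choose $G_0$ with $Sec(G_0)$ maximal for inclusion. We claim that $Sec(G)\subseteq Sec(G_0)$ for every graph $G$ with this value. If $\tau=0$, then by connectivity $G$ lies in a single sector, which is the sector of its legs, and the claim holds.

Assume that $\tau\neq 0$ and that $U\in Sec(G)\setminus Sec(G_0)$. Then $G_0$ has no vertex with type in $U$, and its half-edges of sector $U$ are all legs, attached to transient vertices. We identify the transient vertices of $G$ with those of $G_0$, respecting the types of the vertices and half-edges. We then add to $G_0$ the vertices and edges of $G$ which belong to $U$, and call the result $G_1$. It has the legs of $G$ in the sector $U$ and those of $G_0$ in the other sectors, so its value is $(r,\tau)$.

Contract $G_0$ to a point in $G_1$. The same graph is obtained from $G$ by identifying all the vertices whose type is not in $U$, and deleting the edges outside $U$, which have become loops. So this graph is connected and bridgeless. As $G_0$ is connected and bridgeless, $G_1$ is 1PI. But $Sec(G_1)=Sec(G_0)\cup\{U\}$, which contradicts maximality and proves the claim.

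Finally, $\nu(G)-\nu(G')$ lies in $Ker(\chi)$ and is supported on the sectors of $Sec(G_0)$. We take $G_{r,\tau}=G_0$.
\end{proof}

\subsection{Minimal rank}

\begin{theo}\label{minrank}
For any theory $\calT$, put:
$$\rho(\calT)=\max_{G\ \mathrm{1PI}}\dim W(G)=\max_{G\ \mathrm{1PI}}\ \sum_{U\in Sec(G)}\big(|U|-Rank(\chi_{\mid U})\big),$$
where $\chi_{\mid U}$ is formed by the columns of $\chi$ indexed by $U$. Every Hopf matrix has rank at least $\rho(\calT)$, and there is a Hopf matrix with $\rho(\calT)$ rows. So $\rho(\calT)$ is both the minimal rank and the minimal number of coupling constants.
\end{theo}

\begin{proof}
{\it Lower bound.} Let $C$ be a Hopf matrix, let $G$ be 1PI, and let $y$ be an integer vector of $W(G)\cap Ker(C)$. Choose an integer vector $w\in W(G)$ such that $w$ and $w+y$ are positive on the sectors of $Sec(G)$. By lemma \ref{growth}, $\nu(G)+4w$ and $\nu(G)+4(w+y)$ belong to $\Lambda_{r(G)}$. They have the same image under $C$, so $y=0$. Thus $C$ is injective on $W(G)$, and $Rank(C)\geq \rho(\calT)$.\\

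{\it Upper bound.} As $|t|\geq 3$ for all $t$, a 1PI graph has at most $2\ell(G)+|r(G)|-2$ vertices. So the vectors $\nu(G)/\ell(G)$ are bounded. Hence any linear form close enough to the loop number is at least $\ell(G)/2$ on $\nu(G)$, for all $G$.

Among the rational matrices with $\rho(\calT)$ rows, those which are injective on the finitely many spaces $W(G_{r,\tau})$ are dense. We choose one whose rows are close to the loop number, and multiply it by a suitable positive integer. This gives an integer matrix $C_0$, injective on each $W(G_{r,\tau})$, such that all the entries of $C_0\nu(G)$ are at least $\ell(G)$.

We separate the values of $\tau$ by a congruence. Let $\psi$ be an integer linear form in the transient coordinates which is injective on the finitely many values of $\tau$. Choose an integer $n$ such that $|\psi(\nu(G))|<n/2$ for all $G$, and put:
$$C\nu=nC_0\nu+\psi(\nu)\epsilon_1.$$
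The entries of $C\nu(G)$ are integers and are at least $n\ell(G)/2$. There are finitely many 1PI graphs with a given loop number, so $C$ is admissible.

Suppose that $r(G)=r(G')$ and $C\nu(G)=C\nu(G')$. Reduction modulo $n$ gives $\psi(\nu(G))=\psi(\nu(G'))$. Hence $\tau(G)=\tau(G')$ and $C_0\nu(G)=C_0\nu(G')$. By lemma \ref{slices}, $\nu(G)=\nu(G')$. So $C$ is a Hopf matrix, by theorem \ref{qftcriterion}.
\end{proof}

We call $\calT$ \emph{connected} if $\calV$ cannot be split into two nonempty parts with no edge type in common.

\begin{cor}\label{conjecture}
\begin{enumerate}
\item Assume that all vertex types are recurrent; this holds if $\calV$ is stable under $\iota$. Then an admissible matrix is Hopf if, and only if, it is injective on each $W_U$, and:
$$\rho(\calT)=\max_U\big(|U|-Rank(\chi_{\mid U})\big).$$
\item For any theory, $\rho(\calT)=|\calV|$ if, and only if, $\calT$ is connected and $\chi=0$.
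\end{enumerate}
\end{cor}

\begin{proof}
1. If $\calV$ is stable under $\iota$, then $\epsilon_t+\epsilon_{\iota(t)}\in Ker(\chi)$, so every $t$ is recurrent. When all types are recurrent, a 1PI graph lies in the sector $U$ of its legs. So $W(G)=W_U$ and $\Lambda_{r(G)}\subseteq W_U$. Every sector occurs in this way. The condition is sufficient by theorem \ref{qftcriterion}, and necessary by the proof of the lower bound.

2. As $W(G)\subseteq Ker(\chi)$, the equality $\rho(\calT)=|\calV|$ forces $\chi=0$. If $\chi=0$, all types are recurrent and $\rho(\calT)=\max_U|U|$.
\end{proof}

{\bf Examples.} \begin{enumerate}
\item QCD is connected and has $\chi=0$, so we recover the value $4$ of \cite{F4}. The conjectured value also holds for every connected theory of real fields, where $\iota=Id$.

\item The complex $\varphi^3$ theory has two half-edge types $\varphi$ and $\overline{\varphi}$, exchanged by $\iota$, and $\calV=\{\varphi^3,\overline{\varphi}^3\}$. It is connected and $Rank(\chi)=1$, so $\rho(\calT)=1<|\calV|$. The loop number already gives a Hopf subalgebra.

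This is not due to a lack of primitive graphs. For $n\geq 2$, the prism over a cycle of length $2n$ is bipartite, cubic, $3$-connected and cyclically $4$-edge-connected. So its only edge cuts of size at most $3$ are those which isolate a vertex. Deleting one vertex therefore gives a primitive graph, with $2n$ vertices of one type and $2n-1$ of the other.

\item With the same half-edges, let $\calV=\{\varphi^2\overline{\varphi}^2,\varphi^3,\varphi^6\}$. Only the first type is recurrent, so $\rho(\calT)=1$, although $Ker(\chi)$ has dimension $2$. All the vectors $\nu(G)$ have the form $(n,0,0)$ or $(n,2,-1)$, with $n\geq 1$. Both $(1,0,0)$ and $(2,2,-1)$ come from one-loop graphs with $r(G)=\varphi^6$. So the loop number does not give a Hopf subalgebra, whereas the $\N$-graduation defined by $C=(2\ \ 0\ \ 1)$ does.
\end{enumerate}

\end{document}
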